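# Calderón Couples of Orlicz Spaces and of Banach Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A couple of Banach spaces is a Calderón couple if the $K$-functional determines all of its interpolation spaces. We characterize the Calderón couples of superreflexive Banach function lattices by a reverse Hölder inequality for certain disjoint sequences. We also determine all Calderón couples of Orlicz spaces, with no restriction on the Orlicz functions. Under the $\Delta_2$-condition, the answer is a counting condition of the kind that Montgomery-Smith found for comparing Orlicz–Lorentz norms. Kalton's earlier criterion required the Boyd indices of the two spaces to be separated. We further show that, for all lattices with the Fatou property, the Calderón property is automatically uniform.

## 1. Introduction

An operator that is bounded on $L_1$ and on $L_\infty$ is bounded on every $L_p$. It is also bounded on every Orlicz space $L_F$, which has the norm
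$$\|f\|_F=\inf\Big\{c:\int F(|f|/c)\le1\Big\}.$$
The same goes for the Orlicz–Lorentz spaces $\Lambda_{w,G}$, where $w$ is a non-increasing weight and the integral is replaced by $\int_0^\infty G(f^*/c)\,w$.

Calderón [Ca] and Mityagin [Mi] found the exact reason. A function $y$ is the image of $x$ under such an operator if and only if $\int_0^ty^*\le c\int_0^tx^*$ for some $c$ and all $t$.

This statement makes sense for any couple $(X_0,X_1)$, once $\int_0^tx^*$ is replaced by
$$K(t,x)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\}.$$
The couples for which it is true are called *Calderón couples*. All of their interpolation spaces are obtained by the real method [B–K]. Deciding which couples have this property is one of the basic problems of interpolation theory. As far as we know, it has remained open even for Orlicz spaces.

Our starting point is the paper of Montgomery-Smith [Mo], which decides when two Orlicz–Lorentz norms are equivalent, and in particular when an Orlicz space is a Lorentz space. Its criterion is an inequality between the defining functions, which may fail at exponentially many places. Soon afterwards Kalton [K] found that a condition of this kind decides whether $(L_F,L_\infty)$ is a Calderón couple.

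We show that such a condition governs all couples of Orlicz spaces. The method is not tied to Orlicz functions, and it also solves the problem for all couples of superreflexive lattices, whether or not they are rearrangement invariant.

## 2. Definitions

Functions are real valued and defined on a $\sigma$-finite measure space. We write $\langle g,x\rangle=\int gx$.

*Definition:* A *Köthe space* is a Banach ideal $X$ of measurable functions, with a monotone norm, that contains a strictly positive function and has the Fatou property. Its associate space is $X'$. A *couple* $(X_0,X_1)$ consists of two Köthe spaces on the same measure space. The norms of $X_j$ and $X_j'$ are written $\|\cdot\|_j$ and $\|\cdot\|_j'$. An *operator* is a linear map on $X_0+X_1$ that is bounded on both spaces, and $\|T\|$ is the larger of its two norms.

Put
$$K'(t,g)=\inf\{\|g_0\|_0'+t^{-1}\|g_1\|_1':g=g_0+g_1\}.$$
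We use the standard facts that $X''=X$, and that passing to associate spaces exchanges sums and intersections (see [B–S], [Z]). Thus for $x,g\ge0$,
$$K(t,x)=\sup_{\|h\|_0'\le1,\ \|h\|_1'\le t}\langle h,x\rangle,\qquad K'(t,g)=\sup_{\|y\|_0\le1,\ \|y\|_1\le1/t}\langle g,y\rangle.\tag{1}$$

*Definition:* A couple is a *Calderón couple* if, whenever $K(t,y)\le K(t,x)$ for all $t>0$, there is an operator $T$ with $Tx=y$. It is a *uniform* Calderón couple if $T$ can be chosen with $\|T\|$ bounded independently of $x$ and $y$. It is a *positive* Calderón couple if, in addition, $T$ can be chosen positive when $x,y\ge0$.

The next notions are central to the paper.

*Definition:* A *pair* $(x,g)$ consists of non-zero, non-negative functions $x\in X_0\cap X_1$ and $g\in X_0'\cap X_1'$. We set
$$[x,g]=\max_{t>0}K(t,x)K'(t,g).$$
The *window* of the pair is the interval $[s^-,s^+]$, where
$$s^-=\frac{[x,g]}{\|x\|_1\|g\|_0'},\qquad s^+=\frac{\|x\|_0\|g\|_1'}{[x,g]}.$$

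We always have $[x,g]\le\|x\|_j\|g\|_j'$ for $j=0,1$. The window contains every $t$ at which the maximum is attained. It does not change when $x$ and $g$ are multiplied by positive constants.

*Definition:* Intervals $[s_n^-,s_n^+]$ are *successive* if $2s_n^+\le s_{n+1}^-$ for all $n$. A *chain* is a finite sequence of pairs $(x_n,g_n)$ with successive windows, such that the $x_n$ are disjointly supported and the $g_n$ are disjointly supported.

*Definition:* A couple satisfies *condition $(H)$* if there is $C<\infty$ such that for every chain,
$$\sum_n[x_n,g_n]\le C\,\Big\|\sum_nx_n\Big\|_j\,\Big\|\sum_ng_n\Big\|_j'\qquad(j=0,1).$$
It satisfies *condition $(T)$* if there is $C<\infty$ such that for every chain some operator $T$ has $\|T\|\le C$ and $\langle g_n,Tx_n\rangle\ge[x_n,g_n]$ for all $n$. It satisfies *condition $(T_+)$* if $T$ can also be taken positive.

Last, we fix notation for Orlicz spaces. An *Orlicz function* is a convex, left continuous $F:[0,\infty)\to[0,\infty]$ with $F(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. Its inverse $\Phi(u)=\sup\{s:F(s)\le u\}$ is concave. The case $\Phi=1$ gives $L_\infty$.

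The measure space for Orlicz spaces will be $[0,\infty)$ or $[0,1]$. We put $D=(0,\infty)$ in the first case and $D=[1,\infty)$ in the second.

*Definition:* Given Orlicz functions $F_0,F_1$ with inverses $\Phi_0,\Phi_1$, set
$$\tau(u)=\frac{\Phi_1(u)}{\Phi_0(u)},\qquad\kappa(u,v)=\min_{j=0,1}\frac{\Phi_j(v)}{\Phi_j(u)},\qquad Q(u,v,\alpha)=\frac{\kappa(u,v)}{\kappa(\alpha u,\alpha v)}.$$
A finite sequence $(u_n,v_n)$ in $D\times D$ is *admissible* if the intervals with endpoints $\tau(u_n)$ and $\tau(v_n)$ are successive.

## 3. Survey of Known Results

Three questions arise at once.

i) Which couples of lattices are Calderón couples?

ii) Which couples of Orlicz spaces are Calderón couples?

iii) Is a Calderón couple of lattices necessarily uniform, or positive?

Sparr [Sp] proved that couples of weighted $L_p$ spaces are Calderón couples. Cwikel [Cw] gave a sufficient condition, relative decomposability. It was shown in [C–N–S] that essentially only $L_p$ spaces remain Calderón couples under every change of weights. Couples of the special form $(X,X(w))$ are treated in [A–M–T]. Ovchinnikov showed that $(L_1\cap L_\infty,L_1+L_\infty)$ is not a Calderón couple (see [Ov]), so there are negative examples among Orlicz spaces.

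The closest work to ours is Kalton's [K]. He characterized the Calderón couples of rearrangement invariant spaces for which the upper Boyd index of one space is less than the lower Boyd index of the other. His criterion compares interlaced block sequences, and condition $(H)$ is modelled on it. For Orlicz functions with the $\Delta_2$-condition he introduced a notion of *elasticity*, and proved the following on $[0,1]$.

**Theorem 3.1.** *The couple $(L_F,L_\infty)$ is a Calderón couple if and only if $F$ is elastic. If $(L_F,L_G)$ is a Calderón couple, then either $F$ and $G$ are both elastic, or $L_F$ and $L_G$ have the same Boyd indices.*

The reader may take the first assertion as the definition of elasticity. Kalton also disproved a conjecture of Brudnyi, that in a Calderón couple of distinct Orlicz spaces each space has equal upper and lower Boyd indices.

The form of our answer to question (ii) comes from the next result, a special case of Theorem 4.3 of [Mo]. We use the notation of that paper.

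**Theorem 3.2.** *Let $G_1,G_2$ be dilatory $\varphi$-functions with the $\Delta_2$-condition. Then $L_{F,G_1}$ and $L_{F,G_2}$ are equivalent if and only if there are $a,b>1$ and $N$ such that, for every $m$, fewer than $b^m$ integers $n$ violate*
$$a^{-N}\le\frac{G_1(a^{n+m})\,G_2(a^n)}{G_1(a^n)\,G_2(a^{n+m})}\le a^N.$$

Question (iii) matters in applications. For instance, Avni and Cwikel [A–C] proved that the Calderón property passes to convexifications under an additional positivity hypothesis.

## 4. Characterization of Calderón Couples

The first result holds for every couple of Köthe spaces.

**Theorem 4.1.** *The following are equivalent.*

i) *$(X_0,X_1)$ is a Calderón couple.*

ii) *$(X_0,X_1)$ is a uniform Calderón couple.*

iii) *$(X_0,X_1)$ satisfies condition $(T)$.*

*Each of them implies condition $(H)$.*

The main theorem removes the operators from the criterion. Recall that a Banach lattice is superreflexive if and only if it is $p$-convex and $q$-concave for some $1<p\le q<\infty$ ([L–T], Section 1.f).

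**Theorem 4.2.** *Let $X_0$ and $X_1$ be superreflexive Köthe spaces. Then the following are equivalent.*

i) *$(X_0,X_1)$ is a Calderón couple.*

ii) *$(X_0,X_1)$ is a positive Calderón couple.*

iii) *$(X_0,X_1)$ satisfies condition $(H)$.*

For weighted $L_p$ spaces, condition $(H)$ follows from $[x,g]\le\|x\|_j\|g\|_j'$ and Hölder's inequality. So the reflexive case of Sparr's theorem is immediate. Theorem 4.2 also applies to any two superreflexive Orlicz–Lorentz spaces, however their indices are placed.

For Orlicz spaces the criterion becomes explicit, and no hypothesis is needed.

**Theorem 4.3.** *Let $F_0,F_1$ be any Orlicz functions. Then the following are equivalent.*

i) *$(L_{F_0},L_{F_1})$ is a Calderón couple.*

ii) *$(L_{F_0},L_{F_1})$ is a positive Calderón couple.*

iii) *There is $C<\infty$ such that $\sum_n\alpha_nQ(u_n,v_n,\alpha_n)\le C$ whenever $(u_n,v_n)$ is admissible, $\alpha_n>0$ and $\sum\alpha_n\le1$.*

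*If, for each $j$, either $F_j$ satisfies the $\Delta_2$-condition or $\Phi_j=1$, then these are also equivalent to the following.*

iv) *There are $A,b>1$ such that for every $m\in\mathbb N$, every admissible sequence all of whose terms satisfy*
$$\kappa(u_n,v_n)>A\,\kappa(2^{-m}u_n,2^{-m}v_n)$$
*has fewer than $b^m$ terms.*

This settles the problem for Orlicz–Lorentz spaces with a common weight as well. We call $W$ *dilatory* if $W(c_1t)\ge c_2W(t)$ for some $c_1,c_2>1$ and all $t$.

**Corollary 4.4.** *Let $G_0,G_1$ be finite, strictly increasing Orlicz functions. Let $w$ be a non-increasing weight such that $W(t)=\int_0^tw$ is finite and dilatory. Then, on $[0,\infty)$, $(\Lambda_{w,G_0},\Lambda_{w,G_1})$ is a Calderón couple if and only if $G_0,G_1$ satisfy* (iii) *of Theorem 4.3.*

It also shows that Brudnyi's conjecture is true whenever one of the two functions is essentially larger than the other.

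**Corollary 4.5.** *Let $(L_{F_0},L_{F_1})$ be a Calderón couple on $[0,1]$, and suppose that $\tau(u)$ tends to $0$ or to $\infty$ as $u\to\infty$. Then each $L_{F_j}$ has equal upper and lower Boyd indices.*

## 5. The Proof of the Results of Section 4

Several ingredients are adapted from earlier work.

- Extracting the diagonal of an operator in Section 5.2 follows Kalton [K].
- Section 5.3 uses duality for orbits (see [Ov]), and a version for two functions of the discretization of Janson [J] and of Brudnyi and Krugljak [B–K].
- Lemma 5.4.1 is a change of density in the style of Maurey.
- The subdivision in Section 5.6 is that of Lemma 5.3.2 of [Mo].

### 5.1. The Elementary Lemmas

**Lemma 5.1.1.** *Let $[s_n^-,s_n^+]$ be successive, and let $L\ge1$. Then any intervals $I_n\subset[s_n^-/L,Ls_n^+]$ can be divided into at most $2\log_2L+2$ successive families. Also, at most $2\log_2L+1$ of the intervals $[s_n^-,s_n^+]$ meet any given interval $[s/L,Ls]$.*

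*Proof:* We have $s_{n+k}^-\ge2^ks_n^+$. This gives the second assertion. For the first, take residue classes modulo the least $k$ with $2^k\ge2L^2$. ∎

**Lemma 5.1.2.** *For every $x\in X_0+X_1$ and $t>0$ there is a set $A$ with*
$$\|x\chi_A\|_0+t\|x\chi_{A^c}\|_1\le3K(t,x).$$
*The corresponding statement holds for $K'$.*

*Proof:* Take a nearly optimal decomposition $x=x_0+x_1$, and let $A=\{|x_0|\ge|x_1|\}$. ∎

**Lemma 5.1.3.** *Given $x,g\ge0$ and $t>0$, there is a positive operator $T$ with $\|T\|\le1$ and $\langle g,Tx\rangle\ge\frac12K(t,x)K'(t,g)$.*

*Proof:* Take $Tf=\langle h,f\rangle y$, where $h,y\ge0$ nearly attain the suprema in (1). ∎

**Lemma 5.1.4.** *In conditions $(T)$ and $(T_+)$, the operator may be taken diagonal, that is, $T=\sum_n\chi_{B_n}T\chi_{A_n}$, where $A_n$ and $B_n$ are the supports of $x_n$ and $g_n$. Consequently $(T)$ implies $(H)$.*

*Proof:* Average $(\sum\epsilon_n\chi_{B_n})T(\sum\epsilon_n\chi_{A_n})$ over all signs $\epsilon_n$. This does not increase the norm, and it preserves positivity and the numbers $\langle g_n,Tx_n\rangle$. For diagonal $T$ we have $\sum\langle g_n,Tx_n\rangle=\langle\sum g_n,T\sum x_n\rangle$, which gives $(H)$. ∎

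### 5.2. The Necessity of Condition $(T)$

**Lemma 5.2.1.** *Every Calderón couple satisfies condition $(T)$.*

*Proof:* For a chain, let $\gamma$ be the infimum of $\|T\|$ over the operators with $\langle g_n,Tx_n\rangle\ge[x_n,g_n]$ for all $n$. Rescaling the $x_n$ and $g_n$ does not change $\gamma$. A single pair has $\gamma\le2$, by Lemma 5.1.3. By adding diagonal operators, we see that $\gamma$ is subadditive when a chain is divided into subchains.

Suppose that $\gamma$ is unbounded, and let $\rho>1$. By Lemma 5.1.1, only boundedly many windows of a chain meet $[1/\rho,\rho]$. The others fall into boundedly many subchains in which $s_{n+1}^-\ge\rho s_n^+$. So there is such a chain with $\gamma>\rho$ whose windows all lie in $(\rho,\infty)$, or all lie in $(0,1/\rho)$. Exchanging $X_0$ and $X_1$ if necessary, we may assume that the first case occurs for arbitrarily large $\rho$.

By placing such chains one after another, we obtain an infinite sequence of pairs $(x_n,g_n)$ that is made of chains with $\gamma\to\infty$, and for which
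$$\lambda_n=(s_{n+1}^-/s_n^+)^{1/2}\ge2,\qquad\lambda_n\to\infty.$$

Rescale so that $[x_n,g_n]=1$. We are still free to replace $(x_n,g_n)$ by $(cx_n,g_n/c)$, so we may arrange inductively that $\|x_n\|_0\|g_{n+1}\|_0'=1/\lambda_n$. The definition of the windows then gives $\|x_{n+1}\|_1\|g_n\|_1'=1/\lambda_n$. Since $\|x_i\|_j\|g_i\|_j'\ge1$ for all $i$, multiplying these equations shows that for $n<m$,
$$\|x_n\|_0\|g_m\|_0'\le(\lambda_n\cdots\lambda_{m-1})^{-1},\qquad\|x_m\|_1\|g_n\|_1'\le(\lambda_n\cdots\lambda_{m-1})^{-1}.\tag{2}$$

Choose $t_n$ with $K(t_n,x_n)K'(t_n,g_n)=1$, and put $k_n=K(t_n,x_n)$. Then
$$1/\|g_n\|_0'\le k_n\le\|x_n\|_0,\qquad1/\|g_n\|_1'\le k_n/t_n\le\|x_n\|_1.$$
So (2) gives $k_{n+1}\ge2k_n$ and $k_{n+1}/t_{n+1}\le k_n/2t_n$. By (1), there are $y_n\ge0$ with
$$\|y_n\|_0\le k_n,\qquad\|y_n\|_1\le k_n/t_n,\qquad\langle g_n,y_n\rangle\ge\tfrac12.$$
The series $x=\sum x_n$ and $y=\sum y_n$ converge in $X_1$, and
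$$K(t,y)\le\sum_nk_n\min(1,t/t_n)\le4\sup_nk_n\min(1,t/t_n)\le4K(t,x).$$

Hence $Tx=y$ for some operator $T$. By (2),
$$\langle g_n,Tx_n\rangle=\langle g_n,y\rangle-\sum_{m\ne n}\langle g_n,Tx_m\rangle\ge\frac12-2\|T\|\Big(\frac1{\lambda_{n-1}}+\frac1{\lambda_n}\Big).$$
This is at least $1/4$ for large $n$. So all but finitely many of our chains have $\gamma\le4\|T\|$, which is a contradiction. ∎

### 5.3. The Sufficiency of Condition $(T)$

In this subsection we assume $(T)$, or $(T_+)$, with constant $C$. Accordingly, $\mathcal T$ denotes the set of operators, or of positive operators, of norm at most $1$. We fix $x,y\ge0$ with $K(t,y)\le K(t,x)$ for all $t$.

**Lemma 5.3.1.** *There is $C'$, depending only on $C$, such that for all $0\le g\in X_0'\cap X_1'$,*
$$\langle g,y\rangle\le C'M,\qquad\text{where }M=\sup_{T\in\mathcal T}\langle g,Tx\rangle.$$

*Proof:* We may assume that $x,g\ne0$. By monotone convergence, we may also assume that $y\in X_0\cap X_1$. Write $k(t)=K(t,x)$ and $\ell(t)=K'(t,g)$. The four functions
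$$k(t),\qquad t/k(t),\qquad1/\ell(t),\qquad t\ell(t)$$
are continuous and non-decreasing.

Fix a large $\rho$, and let $t_0=1/\rho$. Given $t_n<\rho$, let $t_{n+1}$ be the first point at which all four functions are at least $24$ times their values at $t_n$. If there is no such point below $\rho$, let $t_{n+1}=\rho$. Every step but the last has $t_{n+1}\ge576\,t_n$, so the process ends at some $t_N=\rho$. In every step, at least one of the four functions grows by a factor of at most $24$. Put $k_n=k(t_n)$, $\ell_n=\ell(t_n)$ and $\pi_n=k_n\ell_n$.

First we bound $\langle g,y\rangle$ by $\sum\pi_n$. Let $E_n$ be the set given by Lemma 5.1.2 for $y$ and $t_n$, and let $y_n=y\chi_{E_{n+1}\setminus E_n}$. Then $\|y_n\|_0\le3k_{n+1}$ and $\|y_n\|_1\le3k_n/t_n$. Using (1) at $t_n$ and at $t_{n+1}$, we get
$$\langle g,y_n\rangle\le3\min\Big\{k_{n+1}\ell_n,\ \frac{k_n}{t_n}\,t_{n+1}\ell_{n+1}\Big\}\le72\max(\pi_n,\pi_{n+1}).$$
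For the last inequality, use the first term if $k$ or $1/\ell$ grows by at most $24$, and the second term otherwise.

Now $y\le y\chi_{E_0}+\sum y_n+y\chi_{E_N^c}$, where $\|y\chi_{E_0}\|_0\le3\|y\|_1/\rho$ and $\|y\chi_{E_N^c}\|_1\le3\|y\|_0/\rho$. Therefore
$$\langle g,y\rangle\le144\sum_{n=0}^N\pi_n+O(1/\rho).\tag{3}$$

Call $m$ a *peak* if $\pi_{m\pm1}\le4\pi_m$ whenever these terms are defined. Given $n$, any $m$ that maximizes $4^{-|m-n|}\pi_m$ is a peak, and it satisfies $\pi_n\le4^{-|m-n|}\pi_m$. Hence
$$\sum_n\pi_n\le\frac53\sum_{m\text{ a peak}}\pi_m.\tag{4}$$
By Lemma 5.1.3, the indices $0$, $N-1$ and $N$ contribute at most $6M$ to the last sum.

We attach a pair to each remaining peak. Apply Lemma 5.1.2 to $x$ and to $g$ at each $t_n$, and take unions of the resulting sets. Since $k_n$ and $t_n\ell_n$ grow geometrically, we obtain increasing sequences of sets $A_n$ and $B_n$, for $n\le N-1$, with
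$$\|x\chi_{A_n}\|_0\le4k_n,\qquad\|x\chi_{A_n^c}\|_1\le4k_n/t_n,$$
$$\|g\chi_{B_n}\|_1'\le4t_n\ell_n,\qquad\|g\chi_{B_n^c}\|_0'\le4\ell_n.$$
For a peak $n$ with $1\le n\le N-2$, let
$$x_n=x\chi_{A_{n+1}\setminus A_{n-1}},\qquad g_n=g\chi_{B_{n+1}\setminus B_{n-1}}.$$
Then
$$K(t_n,x-x_n)\le4k_{n-1}+4t_nk_{n+1}/t_{n+1}\le k_n/3,$$
and likewise $K'(t_n,g-g_n)\le\ell_n/3$. Thus $[x_n,g_n]\ge\pi_n/4$. Moreover,
$$\|x_n\|_0\|g_n\|_1'\le16\,t_{n+1}\pi_{n+1},\qquad\|x_n\|_1\|g_n\|_0'\le16\,\pi_{n-1}/t_{n-1}.$$
As $n$ is a peak, the window of $(x_n,g_n)$ lies in $[t_{n-1}/256,\ 256\,t_{n+1}]$.

Since $576^2>2\cdot256^2$, the pairs belonging to one residue class modulo $4$ form a chain. Let $T$ be a diagonal operator for this chain, as in Lemma 5.1.4. Then
$$\sum[x_n,g_n]\le\sum\langle g_n,Tx_n\rangle=\langle g,Tx\rangle\le CM.$$
So the sum over all peaks in (4) is at most $(16C+6)M$. Substitute this into (3) and let $\rho\to\infty$. ∎

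**Lemma 5.3.2.** *There is $T\in\mathcal T$ with $y=C'Tx$.*

*Proof:* Put $Z=X_0'\cap X_1'$, so that $Z'=X_0+X_1$. Let $g\in Z$. The set $\mathcal T$ is stable under left multiplication by characteristic functions, so Lemma 5.3.1 gives
$$\langle g,y\rangle\le\langle g^+,y\rangle\le C'\sup_{T\in\mathcal T}\langle g^+,Tx\rangle\le C'\sup_{T\in\mathcal T}\langle g,Tx\rangle.$$
As $\mathcal T$ is convex, the Hahn–Banach theorem provides a net $T_\iota\in\mathcal T$ with $T_\iota x\to y/C'$ in $\sigma(Z',Z)$.

For $f\in Z'$, let $\beta_f\in Z^*$ be the weak* limit of $T_\iota f$ along a fixed ultrafilter refining the net. The space $Z'$ is the band of order continuous functionals in $Z^*$ (see [Z]). Let $Tf$ be the band projection of $\beta_f$ onto $Z'$. Then $T$ is linear, $Tx=y/C'$, and $T$ is positive if the $T_\iota$ are.

For $f\in X_j$ and $g\in Z$ we have
$$|\langle g,Tf\rangle|\le\sup_{|h|\le|g|}|\beta_f(h)|\le\|g\|_j'\|f\|_j.$$
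The Fatou property now shows that $\|T\|\le1$. ∎

### 5.4. From Condition $(H)$ to Condition $(T_+)$

Here $X_0$ and $X_1$ are superreflexive. So there is $r>1$ such that $X_0,X_1,X_0',X_1'$ are all $r$-convex.

**Lemma 5.4.1.** *There is $c>0$ with the following property. For every non-zero $x\ge0$ in $X_0+X_1$ and every $t>0$, there is a probability density $U$, vanishing where $x$ does, such that for all sets $B$,*
$$K(t,x\chi_B)\ge c\Big(\int_BU\Big)^{1/r}K(t,x).$$
*The same holds for $K'$.*

*Proof:* After renorming, the $r$-convexity constants equal $1$ ([L–T], Proposition 1.d.8). Then $\||f|^{1/r}\|_j^r$, for $j=0,1$, are the norms of a couple of Köthe spaces. Let $\widetilde K$ be its $K$-functional. By Lemma 5.1.2, $K(t,f)^r$ and $\widetilde K(t^r,|f|^r)$ are equivalent, uniformly in $t$ and $f$.

By (1), there is $h\ge0$, of norm at most $1$ as a functional for $\widetilde K(t^r,\cdot)$, with $\langle h,x^r\rangle\ge\frac12\widetilde K(t^r,x^r)$. Put $U=hx^r/\langle h,x^r\rangle$. Then
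$$\widetilde K(t^r,x^r\chi_B)\ge\langle h,x^r\chi_B\rangle\ge\tfrac12\widetilde K(t^r,x^r)\int_BU.$$
For $K'$, apply this to the couple $(X_0',X_1')$ at $1/t$. ∎

**Lemma 5.4.2.** *Condition $(H)$ implies condition $(T_+)$.*

*Proof:* Let $(x_n,g_n)$ be a chain, and let $t_n$ attain the maximum defining $[x_n,g_n]$. Let $U_n$ and $V_n$ be the densities given by Lemma 5.4.1 for $x_n$ and $g_n$ at $t_n$. Define
$$Tf=\sum_n[x_n,g_n]\Big(\int\frac f{x_n}U_n\Big)\frac{V_n}{g_n}.\tag{5}$$
Then $T$ is positive and $\langle g_n,Tx_n\rangle=[x_n,g_n]$. It remains to bound $\langle h,Tf\rangle$ for $f,h\ge0$ with $\|f\|_j\le1$ and $\|h\|_j'\le1$.

For $k,l\ge1$, let $a_{nk}$ be the largest $a$ such that $\{f\ge ax_n\}$ has measure at least $2^{-k}$ for the density $U_n$. Define $b_{nl}$ in the same way from $h$, $g_n$ and $V_n$. Then
$$\int\frac f{x_n}U_n\le2\sum_k2^{-k}a_{nk},\qquad\int\frac h{g_n}V_n\le2\sum_l2^{-l}b_{nl}.$$

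Fix $k$ and $l$, and discard those $n$ with $a_{nk}b_{nl}=0$. Put
$$\hat x_n=a_{nk}x_n\chi_{\{f\ge a_{nk}x_n\}},\qquad\hat g_n=b_{nl}g_n\chi_{\{h\ge b_{nl}g_n\}}.$$
By disjointness, $\sum\hat x_n\le f$ and $\sum\hat g_n\le h$. With $\eta=c^22^{-(k+l)/r}$, Lemma 5.4.1 gives
$$[\hat x_n,\hat g_n]\ge\eta\,a_{nk}b_{nl}[x_n,g_n].$$
It follows that the window of $(\hat x_n,\hat g_n)$ lies in $[\eta s_n^-,s_n^+/\eta]$. By Lemma 5.1.1, these pairs fall into $O(k+l)$ chains. Applying $(H)$ to each chain, we obtain
$$\sum_na_{nk}b_{nl}[x_n,g_n]\le C_1(k+l)2^{(k+l)/r}.$$
Therefore
$$\langle h,Tf\rangle\le4C_1\sum_{k,l\ge1}(k+l)2^{-(k+l)(1-1/r)},\tag{6}$$
which is a finite constant because $r>1$. ∎

### 5.5. Orlicz Spaces

Now let $X_j=L_{F_j}$. For an Orlicz function $F$ with inverse $\Phi$, and $u>0$, we have $F(\Phi(u))\le u<F(2\Phi(u))$. Also, $F(s)\ge u$ implies $s\ge\Phi(u)$.

Let $F^*$ be the complementary function, with inverse $\Phi^*$. We use the standard estimates (see [B–S])
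$$u\le\Phi(u)\Phi^*(u)\le2u,\qquad\|h\|_{F^*}\le\|h\|_F'\le2\|h\|_{F^*}.$$

From the definition of $\kappa$,
$$Q(u,v,\alpha)=\max_j\ \kappa(u,v)\frac{\Phi_j(\alpha u)}{\Phi_j(\alpha v)}\le\max_j\frac{\Phi_j(\alpha u)}{\Phi_j(u)}\,\frac{\Phi_j(v)}{\Phi_j(\alpha v)}\le\frac1\alpha\qquad(\alpha\le1).\tag{7}$$
Since the $\Phi_j$ are concave, multiplying $u$ by a number in $[1/L,L]$ changes $\tau(u)$ by a factor of at most $L$. The same is true of the dependence of $Q$ on $\alpha$.

**Lemma 5.5.1.** *Condition $(H)$ implies* (iii) *of Theorem 4.3.*

*Proof:* Let $(u_n,v_n)$ be admissible. Choose disjoint sets $A_n$ of measure $1/u_n$, and disjoint sets $B_n$ of measure $1/v_n$.

On $[0,1]$ this needs a word. Any two of the $u_n$ differ by a factor of at least $2$, and so do any two of the $v_n$. We discard the terms with $\min(u_n,v_n)<2$. There are at most two of them, and each contributes at most $1$ by (7). The remaining sets fit into $[0,1]$.

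Averaging over a set is a contraction on Orlicz spaces and on their associates. Hence
$$K(t,\chi_{A_n})=\min\Big(\frac1{\Phi_0(u_n)},\frac t{\Phi_1(u_n)}\Big),\qquad K'(t,\chi_{B_n})=\frac1{v_n}\min\Big(\Phi_0(v_n),\frac{\Phi_1(v_n)}t\Big).$$
It follows that $[\chi_{A_n},\chi_{B_n}]=\kappa(u_n,v_n)/v_n$, and that the window has endpoints $\tau(u_n)$ and $\tau(v_n)$. So, for either $j$, the pairs
$$x_n=\Phi_j(\alpha_nu_n)\chi_{A_n},\qquad g_n=\frac{\alpha_nv_n}{\Phi_j(\alpha_nv_n)}\chi_{B_n}$$
form a chain. We have $\|\sum x_n\|_j\le1$ and $\|\sum g_n\|_j'\le2$, while
$$[x_n,g_n]=\alpha_n\kappa(u_n,v_n)\frac{\Phi_j(\alpha_nu_n)}{\Phi_j(\alpha_nv_n)}.$$
Apply $(H)$, add the results for $j=0$ and $j=1$, and use (7). ∎

For the converse, the following takes the place of Lemma 5.4.1.

**Lemma 5.5.2.** *There is an absolute constant $L$ with the following property. Let $(x,g)$ be a pair with window $[s^-,s^+]$, and suppose that $K(t,x)=K'(t,g)=[x,g]=1$. Then there are probability densities $U$ and $V$ whose non-zero values lie in $D$ and are mapped by $\tau$ into $[s^-/L,Ls^+]$, such that*
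$$Lx\ge\max(\Phi_0(U),\Phi_1(U)/t)\quad\text{where }U>0,$$
$$Lg\ge\frac V{\min(\Phi_0(V),\Phi_1(V)/t)}\quad\text{where }V>0.$$

*Proof:* Since $\|g\|_0'\ge1$ and $\|g\|_1'\ge t$, we have $\|x\|_1\le1/s^-$ and $\|x\|_0\le s^+/t$.

The integral of $\min(F_0(3x),F_1(3tx))$ exceeds $1$. Otherwise, splitting $x$ according to which term is smaller would give $K(t,x)\le2/3$. Choose a probability density $U$ below this function. Then $3x\ge\max(\Phi_0(U),\Phi_1(U)/t)$ where $U>0$.

On the set where $\tau(U)>24s^+$, we have $x\ge\Phi_1(U)/3t\ge8\|x\|_0\Phi_0(U)$, and so $F_0(x/\|x\|_0)\ge4U$. Hence the integral of $U$ over this set is at most $1/4$. On the set where $\tau(U)<s^-/24$, we have $x\ge8\|x\|_1\Phi_1(U)$, with the same conclusion. On $[0,1]$, the same bound is obvious for the set where $U<1/4$.

Remove these sets, multiply $U$ by $4$, and restrict it further so that its integral is $1$. This changes $\Phi_j(U)$ and $\tau(U)$ by factors of at most $4$, and gives the required $U$.

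To find $V$, repeat the argument for $g$, with $F_j^*$, $1/t$ and $[1/s^+,1/s^-]$ in place of $F_j$, $t$ and $[s^-,s^+]$. The norms change by factors of at most $2$. Also, $\Phi_j^*(v)$ is within a factor $2$ of $v/\Phi_j(v)$, and $\Phi_1^*/\Phi_0^*$ is within a factor $2$ of $1/\tau$. ∎

**Lemma 5.5.3.** *Statement* (iii) *of Theorem 4.3 implies condition $(T_+)$.*

*Proof:* Given a chain, rescale it so that $K(t_n,x_n)=K'(t_n,g_n)=[x_n,g_n]=1$. Take $U_n$ and $V_n$ from Lemma 5.5.2, and define $T$ by (5).

Let $f,h\ge0$ with $\|f\|_j\le1$ and $\|h\|_j'\le1$. There are strictly positive functions $\xi$ and $\zeta$, each with integral at most $2$, such that $f\le\Phi_j(\xi)$ and $h\le2\zeta/\Phi_j(\zeta)$. Put
$$\alpha_n=\frac14\int_{\{U_n>0\}}\xi+\frac14\int_{\{V_n>0\}}\zeta.$$
By disjointness, $\sum\alpha_n\le1$.

Both $\Psi(u)=\Phi_j(u)$ and $\Psi(u)=u/\Phi_j(u)$ satisfy $\Psi(s)\le\Psi(u)(1+s/u)$. Hence
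$$\int\frac f{x_n}U_n\le\int_{\{U_n>0\}}\frac{\Phi_j(\alpha_nU_n)}{x_n}\Big(U_n+\frac\xi{\alpha_n}\Big)\le10L\,\frac{\Phi_j(\alpha_nu_n)}{\max(\Phi_0(u_n),\Phi_1(u_n)/t_n)},$$
where $u_n$ is a non-zero value of $U_n$ at which the last quotient is at least half of its supremum. In the same way, for a suitable non-zero value $v_n$ of $V_n$,
$$\int\frac h{g_n}V_n\le20L\,\alpha_n\,\frac{\min(\Phi_0(v_n),\Phi_1(v_n)/t_n)}{\Phi_j(\alpha_nv_n)}.$$

The minimum in the second estimate, divided by the maximum in the first, is at most $\kappa(u_n,v_n)$. So by (7),
$$\langle h,Tf\rangle\le200L^2\sum_n\alpha_nQ(u_n,v_n,\alpha_n).$$
Both $\tau(u_n)$ and $\tau(v_n)$ lie in $[s_n^-/L,Ls_n^+]$. By Lemma 5.1.1, the $(u_n,v_n)$ fall into boundedly many admissible sequences, and (iii) bounds the sum. ∎

### 5.6. The Counting Condition

**Lemma 5.6.1.** *In Theorem 4.3,* (iii) *implies* (iv). *Under the additional hypothesis of that theorem,* (iv) *implies* (iii).

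*Proof:* If (iii) holds, take $2^m$ terms with $\alpha_n=2^{-m}$. They cannot all have $Q>C$. So (iv) holds with $A=C+1$ and $b=2$.

Conversely, assume (iv). If $F_j$ satisfies the $\Delta_2$-condition, then $\Phi_j(\alpha u)\le C_1\alpha^\epsilon\Phi_j(u)$ for some $0<\epsilon<1$ and all $\alpha\le1$. If $\Phi_j=1$, the corresponding term of (7) is at most $1$. Thus (7) improves to
$$\alpha\,Q(u,v,\alpha)\le C_1\alpha^\epsilon.\tag{8}$$

Choose an integer $c$ with $b^{1/c}<2^\epsilon$. Given $m$, put $m'=\lceil m/c\rceil$. The quotient defining $Q$ telescopes, so
$$Q(u,v,2^{-m})\le2^c\,Q(u,v,2^{-cm'})=2^c\prod_{i=0}^{c-1}Q(2^{-im'}u,\,2^{-im'}v,\,2^{-m'}).$$
If the left side exceeds $(2A)^c$, then some factor exceeds $A$.

Consider an admissible sequence, and fix $i$. Multiplication by $2^{-im'}$ changes $\tau$ by a factor of at most $2^{m+c}$. By Lemma 5.1.1, the shifted terms fall into $O(m)$ admissible sequences. On $[0,1]$, we first discard the terms with $\min(u_n,v_n)<2^{m+c}$, of which there are $O(m)$ by the same lemma. Applying (iv) with $m'$, we find that at most $C_2\,m\,b^{m/c}$ terms have $Q(u_n,v_n,2^{-m})>(2A)^c$.

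Now group the terms of the sum in (iii) according to the $m$ with $2^{-m}<\alpha_n\le2^{1-m}$. Use (8) for the exceptional terms just counted. The sum is then at most
$$2(2A)^c+2C_1C_2\sum_{m\ge1}m\,b^{m/c}\,2^{-\epsilon m}<\infty.\qquad∎$$

### 5.7. The Proof of the Results in Section 4

*Proof of Theorem 4.1:* Lemma 5.2.1 gives (i)⇒(iii). Lemma 5.3.2, applied to $|x|$ and $|y|$, gives (iii)⇒(ii), because multiplication by a sign is an isometry. The implication (ii)⇒(i) is trivial. The last assertion is Lemma 5.1.4. ∎

*Proof of Theorem 4.2:* Theorem 4.1 gives (i)⇒(iii). Lemmas 5.4.2 and 5.3.2 give (iii)⇒(ii), and (ii)⇒(i) is trivial. ∎

*Proof of Theorem 4.3:* Theorem 4.1 and Lemma 5.5.1 give (i)⇒(iii). Lemmas 5.5.3 and 5.3.2 give (iii)⇒(ii), and (ii)⇒(i) is trivial. Lemma 5.6.1 deals with (iv). ∎

*Proof of Corollary 4.4:* We pass to step functions, as in [K]. Define $a_n$ by $W(a_n)=2^n$ for $n\in\mathbb Z$. Since $W$ is concave and dilatory, $2a_n\le a_{n+1}\le Ca_n$ for some $C$. Let $S_j$ be the subspace of $\Lambda_{w,G_j}$ consisting of the functions that are constant on each $[a_n,a_{n+1})$. Averaging over these intervals is a contractive projection onto $S_j$.

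Any $f$ and the step function $\sum f^*(a_{n+1})\chi_{[a_n,a_{n+1})}$ have equivalent $K$-functionals for $(L_1,L_\infty)$. By the theorem of Calderón and Mityagin, each is the image of the other under an operator on $(L_1,L_\infty)$. Such an operator is bounded on both $\Lambda_{w,G_j}$. So $(\Lambda_{w,G_0},\Lambda_{w,G_1})$ is a Calderón couple if and only if $(S_0,S_1)$ is.

Let $f=\sum c_n\chi_{[a_n,a_{n+1})}$. If $n$ is the largest index with $|c_n|>s$, then the measure of $\{|f|>s\}$ lies between $a_n$ and $a_{n+1}$. Hence
$$\int G_j(f^*)\,w=\int_0^\infty W(|\{|f|>s\}|)\,dG_j(s)$$
is within a factor $2$ of $\sum2^nG_j(|c_n|)$. So, up to isomorphism, the couple $(S_0,S_1)$ does not depend on $w$. Take $w=1$ and apply Theorem 4.3. ∎

*Proof of Corollary 4.5:* By symmetry, assume that $\tau(u)\to\infty$. Fix $j$ and $N$, and let $\psi(u)=\Phi_j(u/N)/\Phi_j(u)$. Write $\overline\psi_N$ and $\underline\psi_N$ for its upper and lower limits at infinity.

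Since $\tau\to\infty$, we can choose an admissible sequence of $N$ terms with $\psi(u_n)\ge\overline\psi_N/2$ and $\psi(v_n)\le2\underline\psi_N$. We can also require that $\tau(u_n)\le\tau(v_n)$ if $j=0$, and that $\tau(u_n)\ge\tau(v_n)$ if $j=1$. Then the minimum defining $\kappa(u_n,v_n)$ is attained at $j$, so $Q(u_n,v_n,1/N)\ge\psi(u_n)/\psi(v_n)$.

Theorem 4.3(iii), with $\alpha_n=1/N$, gives $\overline\psi_N\le4C\underline\psi_N$ for all $N$. The reciprocals of the two Boyd indices are the limits of $-\log\overline\psi_N/\log N$ and $-\log\underline\psi_N/\log N$ (see [B–S], Section 4.8). So they agree. ∎

## 6. Is Elasticity the Right Condition?

Theorem 3.1 might suggest that, for spaces with the same indices, the Calderón property should again come down to the elasticity of the two functions. It does not, in either direction.

**Theorem 6.1.** *Let the measure space be $[0,1]$.*

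i) *There is an elastic $F$ such that $(L_2,L_F)$ is not a Calderón couple.*

ii) *There is a Calderón couple $(L_{F_0},L_{F_1})$ in which neither function is elastic, although $\tau$ is equivalent to a function increasing to $\infty$.*

*Proof:* Logarithms are to base $2$. We specify $\Phi$ by $\log\Phi(2^s)=\int_0^s\theta$, where $1/4\le\theta\le3/4$, and $\theta=1/2$ for $s<0$. Such a $\Phi$ is within a factor $2$ of the inverse of an Orlicz function with the $\Delta_2$-condition. By Lemma 5.1.1, this factor does not affect Theorem 4.3(iv).

For given $m$, put $\Theta_j(s)=\int_{s-m}^s\theta_j$. By (7),
$$\log Q(u,v,2^{-m})\le\max_j\big(\Theta_j(\log v)-\Theta_j(\log u)\big).$$
Moreover, the left side is at least the $j$th term whenever the minimum defining $\kappa(u,v)$ is attained at $j$. Set
$$\delta_k=2^{-k-2},\qquad m_k=k/\delta_k,\qquad N_k=k^{m_k}.$$
Then (iv) fails if, for each $k$, there is an admissible sequence of $N_k$ terms with $Q(u_n,v_n,2^{-m_k})\ge4^k$.

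(i) Divide $[0,\infty)$ into consecutive intervals $I_1^+,I_1^-,I_2^+,I_2^-,\ldots$, where $I_k^\pm$ has length $2m_k+N_k/\delta_k$. Define $F$ by $\theta=1/2\pm\delta_k$ on $I_k^\pm$. This $\theta$ has finite total variation.

For the couple $(L_F,L_\infty)$, the function $\tau=1/\Phi$ is monotone. So in an admissible sequence, the intervals with endpoints $\log u_n$ and $\log v_n$ are disjoint. Thus
$$\sum_n|\Theta(\log v_n)-\Theta(\log u_n)|\le m\operatorname{Var}\theta,$$
and only $O(m)$ terms have $Q>2$. Hence (iv) holds, and $F$ is elastic.

For the couple $(L_2,L_F)$, choose $N_k$ points $\log v_n$ in $I_k^+$, spaced $1/\delta_k$ apart and at distance at least $m_k$ from the ends. Let $\log u_n$ be their mirror images in $I_k^-$. Then $\tau(u_n)=\tau(v_n)$ and $\tau(v_{n+1})=2\tau(v_n)$, so the sequence is admissible. Also $Q(u_n,v_n,2^{-m_k})\ge2^{2\delta_km_k}=4^k$. So (iv) fails.

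(ii) Divide $[0,\infty)$ into consecutive intervals $J_k$, each made of $2N_k$ pieces of length $m_k$. On these pieces, let $\theta_0$ be alternately $1/2+\delta_k$ and $1/2-\delta_k$. Let $\theta_1=\theta_0+1/8$ on the first $8$ units of each $J_k$, and $\theta_1=\theta_0$ elsewhere. Then $\tau$ is non-decreasing, and it doubles across each $J_k$.

For the couple $(L_{F_j},L_\infty)$, let $\log v_n$ be the right end of the $n$th plus piece of $J_k$, and let $\log u_n$ be the right end of the following minus piece. Taken in reverse order, these $N_k$ terms are admissible, and they have $Q(u_n,v_n,2^{-m_k})\ge4^k$. So neither $F_j$ is elastic.

Finally, consider $(L_{F_0},L_{F_1})$, and fix $m$. If $s\in J_k$ with $k>m$, then $[s-m,s]\subset J_{k-1}\cup J_k$. Hence
$$|\Theta_j(s)-m/2|\le m\delta_m+2\le3.$$
So $Q(u,v,2^{-m})\le2^6$, unless $\log u$ or $\log v$ lies in $J_1\cup\cdots\cup J_m$. There $\tau$ takes values in $[1,2^m]$, so an admissible sequence has at most $m+1$ such terms. Thus (iv) holds. ∎

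## 7. Lattices that are not Superreflexive

For an arbitrary couple of Köthe spaces, Theorem 4.1 gives the criterion $(T)$ and shows that $(H)$ is necessary. We have proved that $(H)$ is sufficient for superreflexive lattices and for all Orlicz spaces, but not in general. The obstacle in our argument is the series (6), which diverges when $r=1$. We do not know whether $(H)$ characterizes the Calderón couples among all Köthe spaces.
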